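\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\Stab}{Stab}

\title[Hyperbolic links of periodic orbits]{Hyperbolic and non-hyperbolic links of periodic orbits in pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a finite collection of periodic orbits of an Anosov or pseudo-Anosov flow on a closed 3-manifold to have hyperbolic complement. No orientability or transitivity is assumed. We deduce that every such flow has a set of periodic orbits, growing at most polynomially with the period, outside of which every filling collection is hyperbolic. The exceptions need not be finite in number, and the degree of the polynomial cannot be bounded: for every $d$ we construct an Anosov flow on a closed hyperbolic 3-manifold with at least $cT^d$ non-hyperbolic orbits of period at most $T$.
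\end{abstract}

\maketitle

%-------------------------------------------------------
\section{Introduction}

The periodic orbits of an Anosov flow on a 3-manifold $M$ form an infinite family of knots, whose geometry governs the manifolds obtained from the flow by surgery. We call a nonempty finite union $\Gamma$ of periodic orbits a \emph{collection}. It is \emph{hyperbolic} if $M\setminus\Gamma$ has a complete hyperbolic metric of finite volume, and \emph{filling} if it meets every embedded $\pi_1$-injective torus or Klein bottle of $M$. A hyperbolic collection is filling, and the problem is to understand the converse.

For the geodesic flow of a hyperbolic surface, an orbit over a filling geodesic is hyperbolic \cite{FH}; see \cite{CRM} for links. B\'eguin and Yu \cite{BY} found hyperbolic collections in certain flows with transverse tori. Collections that give rise to veering triangulations, through the Agol--Gu\'eritaud construction \cite{LMT}, are also hyperbolic. The closest work to ours is that of Fenley, Pinsky and Shannon \cite{FPS}, on Anosov flows in orientable manifolds. They proved that a filling orbit is hyperbolic if the invariant foliations are orientable, or more generally if the orbit is not \emph{divisible}, that is, not a proper power in $\pi_1(M)$. They also proved that a filling collection with anannular exterior is hyperbolic, and constructed a flow with a filling orbit that is not hyperbolic.

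This leaves two questions: exactly which collections are hyperbolic, and how many filling orbits can fail to be? We answer both for all pseudo-Anosov flows, a class which for us includes Anosov flows. The manifold $M$ is closed and connected. Neither $M$ nor the foliations need be orientable, and the flow need not be transitive.

The first answer uses the lozenges of the orbit space (Section \ref{sec:prelim}). A lozenge is \emph{empty} for $\Gamma$ if its interior contains no lift of an orbit of $\Gamma$.

\begin{theorem}\label{thm:main}
A collection $\Gamma$ of periodic orbits of a pseudo-Anosov flow is hyperbolic if and only if it is filling and no two distinct lifts of orbits of $\Gamma$ are joined by a chain of empty lozenges. Moreover, $\Gamma$ is filling if and only if no bi-infinite chain of empty lozenges is invariant under a subgroup $\Z^2\subset\pi_1(M)$.
\end{theorem}

One consequence extends Theorems 1.1 and 1.2 of \cite{FPS} to links, to singular flows and to non-orientable manifolds.

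\begin{corollary}\label{cor:links}
Let $\Gamma$ be a filling collection. If no orbit of $\Gamma$ is divisible, and no two are freely homotopic as unoriented curves, then $\Gamma$ is hyperbolic.
\end{corollary}

For one orbit the exceptions can be described completely. The \emph{order} of a periodic orbit is the order of the permutation that its return map induces on the quadrants around it. In an Anosov flow the order is $1$ if both leaves through the orbit are orientable, and $2$ otherwise. A \emph{cable knot} is a knot that lies on the boundary of an embedded solid torus and winds at least twice along it.

\begin{theorem}\label{thm:knots}
For a filling periodic orbit $\gamma$ of a pseudo-Anosov flow, the following are equivalent.
\begin{enumerate}
\item $\gamma$ is not hyperbolic.
\item A nonempty chain of lozenges, empty for $\gamma$, joins a lift of $\gamma$ to a lift of a periodic orbit $\delta$ of order $k\geq2$.
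\end{enumerate}
In that case $\gamma$ has order $1$ and is freely homotopic to $\delta^{\pm k}$. If $M$ is orientable, both conditions are equivalent to $\gamma$ being a cable knot.
\end{theorem}

For Anosov flows, the link with $(2,1)$ cables already appears in \cite[Section 5]{FPS}.

We turn to the second question. The next theorem removes all orientability and divisibility hypotheses at the cost of polynomially many orbits. Its second part does not even require the collection to be filling. We write $M_\Gamma$ for the compact exterior of $\Gamma$.

\begin{theorem}\label{thm:count}
For every pseudo-Anosov flow there are constants $C,D$ and a set $\E$ of periodic orbits, containing at most $CT^D$ orbits of period at most $T$ for each $T\geq1$, such that the following hold for every collection $\Gamma$ with no orbit in $\E$.
\begin{enumerate}
\item If $\Gamma$ is filling, then it is hyperbolic.
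\item If $M$ is orientable, then every JSJ torus of $M_\Gamma$ is incompressible in $M$, and every JSJ piece that meets $\partial M_\Gamma$ is hyperbolic.
\end{enumerate}
\end{theorem}

In particular, if $M$ is hyperbolic then \emph{every} link made of orbits outside $\E$ is hyperbolic. One might hope that $\E$ can be taken finite, or at least that $D$ can be chosen independently of the flow. Both hopes fail.

\begin{theorem}\label{thm:example}
For every $d\geq1$ there are a transitive Anosov flow on a closed orientable hyperbolic 3-manifold and a constant $c>0$ such that, for all large $T$, at least $cT^d$ periodic orbits of period at most $T$ are filling and not hyperbolic.
\end{theorem}

We do not determine the exact growth of the exceptional set for a given flow. Counting the non-filling orbits as well, hyperbolicity is still the rule.

\begin{corollary}\label{cor:generic}
Let $\phi$ be a transitive Anosov flow of topological entropy $h$. There is $\varepsilon>0$ such that every $\varepsilon$-dense collection is hyperbolic. There is $h'<h$ such that the number of non-hyperbolic orbits of period at most $T$ is $O(e^{h'T})$.
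\end{corollary}

Our method differs from the cut-and-paste arguments of \cite{FPS}. We study the subgroups $\Z^2$ of $\pi_1(M\setminus\Gamma)$ through the punctured orbit space, an object familiar from the Agol--Gu\'eritaud construction. Section \ref{sec:annuli} treats those that do not inject in $\pi_1(M)$, and Section \ref{sec:filling} those that do. That embedded tori and annuli correspond to lozenges containing no translates of their corners goes back to Barbot \cite{Ba2}; see also \cite{BF,BaFe}. Section \ref{sec:hyp} proves the first three results. Section \ref{sec:count} contains the counting, which adapts the idea behind the polynomial bound of Birman and Series for simple geodesics \cite{BS}. Finally, Section \ref{sec:example} proves Theorem \ref{thm:example}. As in \cite[Section 7]{FPS}, we perform surgery on orbits that avoid a M\"obius band; the new point is to avoid infinitely many bands at once.

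%-------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}

Let $\phi$ be a pseudo-Anosov flow on $M$, in the topological sense of \cite{BM}. We also write $\phi$ for its lift to the universal cover $\tilde M$. The \emph{orbit space} $\O$ is the quotient of $\tilde M$ by this lift, and $p\colon\tilde M\to\O$ is the projection. It carries a stable and an unstable foliation, both invariant under $\pi_1(M)$. A point of $\O$ is \emph{periodic} if it is a lift of a periodic orbit. Singular points are periodic. We use the following facts, due to Barbot, Fenley and Mosher \cite{Ba1,Fe1,Fe2,FM}; see \cite{BM} for a full account.

\begin{theorem}\label{thm:orbitspace}
\leavevmode
\begin{enumerate}
\item $\O$ is a plane and $p$ is a trivial line bundle. Each leaf is a properly embedded line, or a finite union of proper rays issuing from a singular point. A stable and an unstable leaf meet in at most one point.
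\item $\Stab(x)\subset\pi_1(M)$ is nontrivial exactly when $x$ is periodic. It is then infinite cyclic, generated by an element that represents the corresponding orbit. A leaf contains at most one periodic point.
\item A nontrivial element that fixes $x$ and preserves its half-leaves contracts the stable ones and expands the unstable ones, or the other way around.
\end{enumerate}
\end{theorem}

In particular $\tilde M\cong\R^3$, so $M$ is irreducible and $\pi_1(M)$ is torsion free. A \emph{rectangle} is an embedded copy of $[0,1]^2$ in $\O$ whose horizontal and vertical segments lie in stable and unstable leaves respectively. By (1), a rectangle is determined by two opposite vertices. The \emph{quadrants} of a periodic point $x$ are the components of the complement of its two leaves. An element that fixes $x$ and preserves one quadrant preserves the stable and the unstable side of that quadrant, and hence preserves all quadrants. We call a nontrivial element with this property \emph{untwisted} at $x$. The order of $x$ is the index in $\Stab(x)$ of the subgroup preserving the quadrants.

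\begin{definition}
A \emph{lozenge} $L$ is the interior of a properly embedded copy $\bar L$ of $[0,\infty]^2\setminus\{(0,\infty),(\infty,0)\}$ in $\O$ whose horizontal and vertical segments lie in stable and unstable leaves respectively. Its \emph{corners} are the points $(0,0)$ and $(\infty,\infty)$.
\end{definition}

We only consider lozenges with a periodic corner $x$. Such a lozenge lies in a quadrant of $x$, and is the union of the interiors of the rectangles in the closure of that quadrant that have a vertex at $x$. Hence a quadrant holds at most one lozenge with corner $x$. An element untwisted at $x$ therefore preserves the lozenge, and is untwisted at its other corner.

Let $\T$ be the graph whose vertices are the periodic points and whose edges are these lozenges. A \emph{chain of lozenges} is a path in $\T$ without backtracking.

\begin{theorem}[Fenley \cite{Fe2}]\label{thm:chain}
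Two points of $\O$ that are fixed by the same nontrivial element of $\pi_1(M)$ are joined by a finite chain of lozenges.
\end{theorem}

\begin{theorem}[Barbot--Fenley {\cite[Section 5]{BF}}]\label{thm:Z2}
Let $A\subset\pi_1(M)$ be isomorphic to $\Z^2$. Either a nontrivial element of $A$ has a fixed point in $\O$, or $\phi$ is orbit equivalent to a suspension Anosov flow and $A$ acts on $\O\cong\R^2$ as a lattice of translations.
\end{theorem}

The next lemma is well known (cf.\ \cite{BF}). We include the proof because we will use its coordinates.

\begin{lemma}\label{lem:tree}
Let $g$ be untwisted at $x$, and let $\T_x$ be the component of $\T$ containing $x$.
\begin{enumerate}
\item The fixed points of $g$ are the vertices of $\T_x$. The element $g$ is untwisted at all of them and preserves every lozenge of $\T_x$.
\item Distinct lozenges of $\T_x$ are disjoint. Through each point of such a lozenge $L$ passes a $g$-invariant line $\ell\subset L$, properly embedded in $\O$, which separates the corners of $L$. The graph $\T_x$ is a tree.
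\item No element of $\pi_1(M)$ exchanges the corners of a lozenge.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the preceding discussion and Theorem \ref{thm:chain}. By Theorem \ref{thm:orbitspace}(3), we can reparametrize the two coordinates of $\bar L$ so that $g$ or $g^{-1}$ acts by
\begin{equation}\label{eq:model}
(u,v)\longmapsto(2u,v/2).
\end{equation}
A $g$-invariant leaf cannot meet $L$, since it would cross a side of $L$ at a fixed point other than a corner. So $L$ misses the boundary of every lozenge of $\T_x$, and two such lozenges are equal or disjoint. The lines $\ell$ are the hyperbolas on which $uv$ is constant. Each of them separates the corners of $L$ and meets no other lozenge or vertex of $\T_x$. Thus every edge separates $\T_x$, which proves (2).

If $h$ exchanged the corners of $L$, it would exchange the two stable sides. But $h$ commutes with $h^2$, which by \eqref{eq:model} expands one of these sides from its corner and contracts the other. This proves (3).
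\end{proof}

By (1), the subgroup of $\Stab(x)$ preserving the quadrants is the same for all vertices $x$ of a component of $\T$. We call this infinite cyclic group the \emph{kernel} of the component.

\begin{lemma}\label{lem:linear}
For every compact set $R\subset\O$ there is a constant $C_R$ such that a periodic orbit of period at most $T\geq1$ has at most $C_RT$ lifts in $R$.
\end{lemma}

\begin{proof}
Choose a compact set $K\subset\tilde M$ whose translates cover $\tilde M$, with $R\subset p(K)$. The set
\begin{equation}\label{eq:S}
S=\{s\in\pi_1(M):\phi^{[0,1]}(K)\cap sK\neq\emptyset\}
\end{equation}
is finite. Fix a lift $x$ of the orbit and a segment of duration $T$ in the flow line $p^{-1}(x)$. Every lift in $p(K)$ has the form $u^{-1}x$, where $uK$ meets this segment. The segment is covered by $\lceil T\rceil$ translates of $\phi^{[0,1]}(K)$, so there are at most $|S|\lceil T\rceil$ such elements $u$.
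\end{proof}

We end with the results on 3-manifolds that we need. A subgroup is \emph{peripheral} if it is conjugate into the fundamental group of a boundary component.

\begin{theorem}[Thurston \cite{Th}; see also \cite{Bo}]\label{thm:thurston}
Let $N$ be a compact $P^2$-irreducible 3-manifold whose boundary is a nonempty union of incompressible tori and Klein bottles, and whose fundamental group is not virtually abelian. The interior of $N$ has a complete hyperbolic metric of finite volume if and only if every subgroup $\Z^2\subset\pi_1(N)$ is peripheral.
\end{theorem}

In the hyperbolic case the centralizer of a nontrivial element is virtually abelian, and a root of a nontrivial element of a boundary subgroup lies in that subgroup.

If $N$ is as in the hypothesis and orientable, its \emph{JSJ tori} are disjoint, incompressible and not boundary parallel. They cut $N$ into hyperbolic and Seifert fibered pieces, none of which is a product $T^2\times I$. A non-cyclic centralizer of a nontrivial element is conjugate into the group of a JSJ torus, of a boundary torus, or of a Seifert piece \cite[Section 2.5]{AFW}. The JSJ tori can be chosen invariant under a given finite group action \cite{MS}.

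%-------------------------------------------------------
\section{Chains joining lifts of the collection}\label{sec:annuli}

Fix a collection $\Gamma$, and let $X\subset\O$ be the set of lifts of its orbits. It is infinite, and it is closed and discrete by Lemma \ref{lem:linear}. Let $\T_\Gamma\subset\T$ be the subgraph formed by all the vertices and the empty lozenges. It is invariant under $\pi_1(M)$. A chain in $\T_\Gamma$ is called \emph{empty}.

Put $\O^\circ=\O\setminus X$ and $G=\pi_1(M\setminus\Gamma)$. The preimage of $M\setminus\Gamma$ in $\tilde M$ is $\O^\circ\times\R$, so there is an exact sequence
\[
1\longrightarrow F\longrightarrow G\longrightarrow\pi_1(M)\longrightarrow1,
\]
where $F=\pi_1(\O^\circ)$ is a non-abelian free group. The group $G$ acts on the universal cover $\U$ of $\O^\circ$, and consists of all lifts of the elements of $\pi_1(M)$. The universal cover of $M\setminus\Gamma$ is $\U\times\R\cong\R^3$. Meridians have infinite order in $F$ and orbits have infinite order in $\pi_1(M)$. Hence $M_\Gamma$ satisfies the hypotheses of Theorem \ref{thm:thurston}.

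Complete $\U$ by adding a \emph{cusp} $\hat x$ for each component of the preimage of a small punctured disk around a point $x\in X$. The boundary subgroups of $G$ are the stabilizers $G_{\hat x}$ of the cusps. The group $G_{\hat x}$ maps onto $\Stab(x)$, and $G_{\hat x}\cap F$ is generated by a \emph{meridian} $\mu_{\hat x}$. A nontrivial element of $F$ fixes at most one cusp. It follows that the meridians of two distinct cusps do not commute, and so generate a free group of rank two.

If $L$ is empty then $\bar L\setminus X$ is a simply connected subset of $\O^\circ$, because the sides of $L$ contain no periodic points other than the corners. So $\bar L$ lifts to the completion of $\U$, and each lift has trivial stabilizer in $F$.

\begin{lemma}\label{lem:lift}
Let $L_1,\dots,L_n$ be an empty chain with successive corners $x_0,\dots,x_n$, and let $g$ be untwisted at $x_0$. Then the chain lifts to a chain $\hat L_1,\dots,\hat L_n$ with corners $\hat x_0,\dots,\hat x_n$, and $g$ has a lift $\hat g\in G$ that preserves all these lozenges and corners. If $x_i\in X$, then $\hat g$ commutes with $\mu_{\hat x_i}$.
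\end{lemma}

\begin{proof}
Choose the lifts one after another so that consecutive ones share a corner. Let $\hat g$ be the unique lift of $g$ that preserves $\hat L_1$. The germs of quadrants at $x_i$ lift to sectors at $\hat x_i$, arranged in a circle if $x_i\notin X$ and in a line if $x_i\in X$. An element that preserves one sector preserves its stable and its unstable side, and hence preserves every sector. By induction, $\hat g$ preserves each $\hat L_i$ and every sector at each $\hat x_i$.

Let $x_i\in X$, write $\mu=\mu_{\hat x_i}$, and let $\hat L$ be a lozenge of the lifted chain with corner $\hat x_i$. Then $\hat g$ preserves both $\hat L$ and $\mu\hat L$. So $\hat g$ and $\mu^{-1}\hat g\mu$ are lifts of $g$ preserving $\hat L$, and they are equal.
\end{proof}

Thus an empty chain between two points of $X$ produces an element whose centralizer contains a free group of rank two. The converse is the main step in the proof of Theorem \ref{thm:main}.

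\begin{proposition}\label{prop:annuli}
Suppose that no two distinct points of $X$ are joined by an empty chain. Then every subgroup $A\cong\Z^2$ of $G$ with $A\cap F\neq1$ is peripheral.
\end{proposition}

\begin{proof}
Take $c\in A\cap F$ nontrivial. If $c$ fixes a cusp, then $A$ fixes that cusp and we are done. Suppose it does not. As $F$ is free, some element of $A$ has a nontrivial image $g\in\pi_1(M)$. Viewing $c$ as a loop in $\O^\circ$, we see that $g$ preserves its free homotopy class.

Call a set $Y\subset X$ \emph{sufficient} if, in $\O\setminus Y$, the loop $c$ is neither null-homotopic nor homotopic to a power of a small circle around a point of $Y$. The set $X$ is sufficient, and every sufficient set has at least two points. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $Y$ is sufficient and that $c$ is homotopic in $\O\setminus Y$ into an open disk $\Delta$ with $Y\cap\Delta$ finite. Then $Y\cap\Delta$ is sufficient.
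\end{itemize}
This holds because the inclusion of $\Delta\setminus Y$ in $\O\setminus(Y\cap\Delta)$ is a homotopy equivalence.

Apply $(*)$ to a bounded disk $\Delta_0$ containing $c$. It shows that minimal sufficient sets exist, and that all of them lie in the finite set $X\cap\Delta_0$. They are permuted by $g$. Fix one of them, $Y$, and replace $g$ by a power that is untwisted at every point of $Y$.

Choose distinct $x,y\in Y$. By Lemma \ref{lem:tree} they are joined by a chain of $g$-invariant lozenges. By hypothesis some lozenge $L$ of this chain contains a point $z\in X$. Let $\ell\subset L$ be the $g$-invariant line through $z$. It is disjoint from $Y$ and separates $x$ from $y$. The set $Z=\{g^jz:j\in\Z\}\subset X$ cuts $\ell$ into open arcs $\ell_j$, with $g\ell_j=\ell_{j+1}$.

Consider the $g$-invariant surface $\O'=\O\setminus(Y\cup Z)$. It contains $\O^\circ$, so $g$ preserves the free homotopy class of $c$ in $\O'$. The arcs $\ell_j$ form a locally finite family of disjoint properly embedded lines in $\O'$, and $\pi_1(\O')$ acts on the tree dual to their lifts. Suppose that $c$ has an axis in this tree. The set of indices $j$ such that the axis crosses a lift of $\ell_j$ is finite and nonempty, and depends only on the free homotopy class of $c$. It is therefore invariant under $j\mapsto j+1$, which is absurd.

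So $c$ fixes a vertex of the tree. This means that $c$ is homotopic in $\O'$ into a component $\Delta$ of $\O\setminus\ell$. By $(*)$ the set $Y\cap\Delta$ is sufficient. It omits $x$ or $y$, contradicting the minimality of $Y$.
\end{proof}

%-------------------------------------------------------
\section{Filling collections}\label{sec:filling}

We now study the subgroups $\Z^2\subset G$ that inject in $\pi_1(M)$.

\begin{proposition}\label{prop:tori}
Some subgroup $\Z^2\subset G$ injects in $\pi_1(M)$ if and only if some bi-infinite empty chain is invariant under a subgroup $\Z^2\subset\pi_1(M)$.
\end{proposition}

\begin{proof}
Suppose that $\Z^2$ preserves a bi-infinite empty chain $(L_i)$. As stabilizers of vertices are cyclic, this group contains an element $g$ untwisted at all corners and an element $h$ with $hL_i=L_{i+n}$ for some $n>0$. Apply Lemma \ref{lem:lift} to $L_1,\dots,L_{n+1}$, and let $\hat h$ be the lift of $h$ with $\hat h\hat L_1=\hat L_{n+1}$. Then $\hat h^{-1}\hat g\hat h$ is a lift of $g$ preserving $\hat L_1$, so it equals $\hat g$. Hence $\langle\hat g,\hat h\rangle$ is a copy of $\Z^2$ that injects in $\pi_1(M)$.

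Conversely, let $A\cong\Z^2$ inject, and identify it with its image. We may replace $A$ by a subgroup of finite index. We first prove the following claim.

\smallskip
\emph{Let $A$ act on $\R^2$ as a lattice, let $f_0\colon\R^2\to\O$ be continuous and $A$-equivariant, and let $z\in X$ have trivial stabilizer in $A$. Then it is impossible that $f_0^{-1}(z)$ is a single point near which $f_0$ is a homeomorphism.}
\smallskip

Indeed, $\U$ is contractible, so there is an $A$-equivariant map $\R^2\to\U$. It projects to an equivariant map $f_1\colon\R^2\to\O^\circ$. As $\O$ is contractible, there is an equivariant homotopy $H\colon\R^2\times[0,1]\to\O$ from $f_0$ to $f_1$. The image of a compact fundamental domain contains $az$ for only finitely many $a\in A$, because $X$ is closed and discrete and $z$ has trivial stabilizer. Thus $H^{-1}(z)$ is compact. The image of a large circle of $\R^2$ then has the same winding number around $z$ throughout the homotopy. This number is $0$ for $f_1$, and it would be $\pm1$ for $f_0$. The claim follows.

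The claim excludes the second case of Theorem \ref{thm:Z2}, where $f_0$ can be taken to be a homeomorphism. So some $g\in A$ is untwisted at a point $x$, and $A$ preserves the tree $\T_x$. Choose $h\in A$ with $\langle g,h\rangle\cong\Z^2$, and replace $A$ by this subgroup. The element $h$ fixes no vertex, since vertex stabilizers are cyclic. So it translates a bi-infinite chain $(L_i)$, say $hL_i=L_{i+n}$, and this chain is $A$-invariant. Let $x_{i-1}$ and $x_i$ be the corners of $L_i$. We show that the chain is empty.

Let $g$ and $h$ act on $\R^2$ by the translations $(1,0)$ and $(0,n)$. In the coordinates \eqref{eq:model}, the map
\[
\R\times[0,\infty]\longrightarrow\bar L_i,\qquad(t,r)\longmapsto(2^{\pm t}r,\,2^{\mp t}r),
\]
with the appropriate sign, is continuous and $g$-equivariant. It collapses the two boundary lines to the two corners, and sends the open strip homeomorphically onto $L_i$. Glue these maps for $1\leq i\leq n$ and extend using $h$. We obtain a continuous equivariant map $f_0$ which sends $\R\times\{i\}$ to $x_i$ and sends $\R\times(i-1,i)$ homeomorphically onto $L_i$.

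Suppose that $z\in X\cap L_i$. The lozenges of the chain are disjoint and contain no corners, so $z$ has a single preimage under $f_0$. An element of $A$ fixing $z$ preserves $L_i$, so it is a power of $g$, and it is trivial by \eqref{eq:model}. This contradicts the claim.
\end{proof}

To produce an embedded surface from such a subgroup we use the JSJ decomposition.

\begin{lemma}\label{lem:seifert}
Suppose that $M$ is orientable and that every JSJ torus of $M_\Gamma$ is compressible in $M$. Let $Q$ be a Seifert piece of $M_\Gamma$ whose regular fiber is nontrivial in $\pi_1(M)$. Then $Q$ lies in a solid torus $V\subset M$ with $\partial V\subset\partial Q$.
\end{lemma}

\begin{proof}
A compressible torus in an irreducible orientable 3-manifold bounds a solid torus or lies in a ball. Each component of $\partial Q$ is compressible in $M$ and contains a regular fiber, so it bounds a solid torus. This solid torus contains an orbit of $\Gamma$, because $\partial Q$ is incompressible in $M_\Gamma$.

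Suppose that none of these solid tori contains $Q$. Then $M$ is a Dehn filling of $Q$, so the fiber generates a normal subgroup of $\pi_1(M)$. Inside any of the solid tori, a nontrivial power of the fiber is homotopic to a power of an orbit of $\Gamma$. Hence some power $g$ of the fiber is untwisted at a point $x$. Since $\langle g\rangle$ is normal, $\pi_1(M)$ preserves the tree $\T_x$. It acts without inversions and with cyclic stabilizers, so the Mayer--Vietoris sequence of this action gives $H_3(\pi_1(M);\Z/2)=0$. This is impossible, as $M$ is closed and aspherical.
\end{proof}

\begin{proposition}\label{prop:filling}
The collection $\Gamma$ is filling if and only if no subgroup $\Z^2\subset G$ injects in $\pi_1(M)$.
\end{proposition}

\begin{proof}
A $\pi_1$-injective torus or Klein bottle disjoint from $\Gamma$ provides such a subgroup. Conversely, suppose that $\Gamma$ is filling and that $A\cong\Z^2$ injects.

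Let $M'$ be $M$ if $M$ is orientable, and its orientation cover otherwise. Let $\Gamma'$ be the preimage of $\Gamma$, and replace $A$ by its intersection with $\pi_1(M'_{\Gamma'})$. Choose the JSJ tori of $M'_{\Gamma'}$ invariant under the deck group. Each of them covers an embedded torus or Klein bottle disjoint from $\Gamma$. The group of this surface is torsion free and does not inject in $\pi_1(M)$, so its kernel is infinite. Hence every JSJ torus is compressible in $M'$.

It follows that the groups of the JSJ tori and of the boundary tori have cyclic images in $\pi_1(M')$. So $A$ is conjugate into the group of a Seifert piece $Q$. The base orbifold of $Q$ has boundary, so its group is virtually free, and $A$ contains a nontrivial power of the fiber. The fiber is therefore nontrivial in $\pi_1(M')$. By Lemma \ref{lem:seifert}, $Q$ lies in a solid torus. Then $A$ has cyclic image, a contradiction.
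\end{proof}

%-------------------------------------------------------
\section{Hyperbolicity of periodic orbits}\label{sec:hyp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion follows from Propositions \ref{prop:tori} and \ref{prop:filling}.

Suppose that $\Gamma$ is hyperbolic. Every $\Z^2\subset G$ is peripheral, and so has cyclic image in $\pi_1(M)$. Hence $\Gamma$ is filling. Centralizers of nontrivial elements of $G$ are virtually abelian, so by Lemma \ref{lem:lift} no empty chain joins two distinct points of $X$.

Conversely, suppose that both conditions hold. Every $\Z^2\subset G$ meets $F$ nontrivially by Proposition \ref{prop:filling}, and so is peripheral by Proposition \ref{prop:annuli}. Theorem \ref{thm:thurston} shows that $\Gamma$ is hyperbolic.
\end{proof}

For a filling collection, the trees of empty lozenges have very little symmetry.

\begin{lemma}\label{lem:center}
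Let $\Gamma$ be filling and let $\T'$ be a component of $\T_\Gamma$. Every element of $\pi_1(M)$ that preserves $\T'$ fixes one of its vertices, and at most one vertex of $\T'$ has order greater than $1$.
\end{lemma}

\begin{proof}
Let $\langle g\rangle$ be the kernel of the component of $\T$ containing $\T'$. An element $h$ that preserves $\T'$ normalizes $\langle g\rangle$. If it fixes no vertex of $\T'$ then, as there are no inversions, it has an axis in $\T'$. This axis is a bi-infinite empty chain invariant under $\langle g,h^2\rangle\cong\Z^2$, contradicting Theorem \ref{thm:main}.

If a vertex $v$ of $\T'$ has order greater than $1$, a generator of $\Stab(v)$ preserves $\T'$ and moves every edge at $v$. So $v$ is its only fixed point in $\T'$. Given two such vertices, the product of the two generators would have an axis \cite[I.6.5]{Se}, contrary to the first part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:links}]
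Suppose that distinct points $x,y\in X$ lie in the same component $\T'$ of $\T_\Gamma$, and let $\langle g\rangle$ be the kernel, as above.

If $\T'$ has a vertex $w$ of order $k\geq2$, we may assume that $x\neq w$. Then $x$ has order $1$, so $\Stab(x)=\langle g\rangle$ has index $k$ in the cyclic group $\Stab(w)$. The orbit of $\Gamma$ below $x$ is then divisible, contrary to the hypothesis.

Otherwise all vertices of $\T'$ have stabilizer $\langle g\rangle$. The orbits below $x$ and $y$ are freely homotopic as unoriented curves, so they coincide, and $y=hx$ for some $h$. This element preserves $\T'$, so it fixes a vertex and lies in $\langle g\rangle$. Then $y=x$, a contradiction. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:cable}
A periodic orbit $\gamma$ that is a cable knot is not hyperbolic.
\end{lemma}

\begin{proof}
Shrink the solid torus slightly, so that it misses $\gamma$ and carries a parallel copy of $\gamma$ on its boundary. This copy represents an element $a^k\in G_{\hat x}$, where $k\geq2$ and $a$ is the class of the core. The image of $a^k$ generates $\Stab(x)$. If $\gamma$ were hyperbolic then $a\in G_{\hat x}$, and a generator of $\Stab(x)\cong\Z$ would be a $k$-th power in that group.
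\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Assume (1). By Theorem \ref{thm:main}, two distinct lifts $x$ and $hx$ of $\gamma$ lie in one component $\T'$ of $\T_\gamma$. By Lemma \ref{lem:center}, $h$ fixes a vertex $w$ of $\T'$. As $h$ moves $x$, we have $w\neq x$ and $h$ is not in the kernel. So $w$ has order at least $2$, which gives (2).

Assume (2), with a chain from a lift $w$ of $\delta$ to a lift $x\neq w$ of $\gamma$. A generator $a$ of $\Stab(w)$ moves the first lozenge of this chain, so $ax\neq x$. The points $x$ and $ax$ lie in the same component of $\T_\gamma$, which gives (1). By Lemma \ref{lem:center} the point $x$ has order $1$. Hence $\Stab(x)$ is the kernel $\langle a^k\rangle$, and $\gamma$ is freely homotopic to $\delta^{\pm k}$.

Now let $M$ be orientable. By Lemma \ref{lem:cable}, it remains to show that (1) implies that $\gamma$ is a cable knot. Lemma \ref{lem:lift} gives $\hat g\in G_{\hat x}\setminus F$ whose centralizer contains the abelian group $G_{\hat x}$ and a free group of rank two. This centralizer lies in the group of a Seifert piece $Q$, which therefore contains $\partial M_\gamma$. Some nontrivial power of $\hat g$ is a power of the fiber, since otherwise the centralizer of $\hat g$ in $\pi_1(Q)$ would be virtually abelian. So the fiber is nontrivial in $\pi_1(M)$. As $\gamma$ is filling, Lemma \ref{lem:seifert} gives a solid torus $V\supset Q$ with $\partial V\subset\partial Q$.

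Each other component of $\partial Q$ is compressible in $V$ and contains a fiber. So it bounds a solid torus in $V$, which is a complementary region of $Q$ and must contain $\gamma$. Hence $Q$ is the exterior of $\gamma$ in $V$. The fiber is not a meridian of $\gamma$, so the fibration extends to $V$ with $\gamma$ as a fiber. Since $Q\not\cong T^2\times I$, the core of $V$ is an exceptional fiber and $\gamma$ is a regular one. Thus $\gamma$ is a cable knot.
\end{proof}

Without the filling hypothesis we have the following.

\begin{proposition}\label{prop:pieces}
Suppose that $M$ is orientable and that no two distinct points of $X$ are joined by an empty chain. Then every JSJ torus of $M_\Gamma$ is incompressible in $M$, and every piece that meets $\partial M_\Gamma$ is hyperbolic.
\end{proposition}

\begin{proof}
The group of a JSJ torus is not peripheral, so it injects in $\pi_1(M)$ by Proposition \ref{prop:annuli}. Suppose that a Seifert piece $Q$ contains a boundary torus, with group $G_{\hat x}\subset\pi_1(Q)$. As $Q\not\cong T^2\times I$, there is $q\in\pi_1(Q)\setminus G_{\hat x}$. The fiber $f$ commutes with $\mu_{\hat x}$ and with $q\mu_{\hat x}q^{-1}$, which are meridians of distinct cusps. In particular $f\notin F$. The commutator $c$ of these two meridians is nontrivial and null-homologous in $\O^\circ$, so it fixes no cusp. Then $\langle f,c\rangle\cong\Z^2$ meets $F$ and is not peripheral, contradicting Proposition \ref{prop:annuli}.
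\end{proof}

%-------------------------------------------------------
\section{Counting the exceptional orbits}\label{sec:count}

\begin{definition}
Let $\E$ be the set of periodic orbits $\gamma$ such that a lift of $\gamma$ is a corner of a lozenge that is empty for $\gamma$.
\end{definition}

For the geodesic flow of an orientable hyperbolic surface, $\E$ consists of the orbits over simple closed geodesics. In general, the idea is that an orbit of $\E$ crosses a small transversal along a bounded number of monotone staircases, and so can be recovered from boundedly many integers.

\begin{proposition}\label{prop:poly}
There are constants $C,D$ such that, for every $T\geq1$, at most $CT^D$ orbits of $\E$ have period at most $T$.
\end{proposition}

\begin{proof}
Fix a compact set $K\subset\tilde M$ whose translates cover $\tilde M$, and define the finite set $S$ by \eqref{eq:S}. Cover $p(K)$ by rectangles $R_1,\dots,R_m$, each with fixed product coordinates. This is possible because every point, singular or not, has a neighborhood that is a finite union of rectangles. Only finitely many periodic orbits have a lift on a leaf containing a side of some $R_i$, and we discard them.

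Let $\gamma\in\E$ be one of the remaining orbits, of period at most $T$. Below, ``empty'' means empty for $\gamma$. A lift of $\gamma$ in $R_i$ is an interior point of $R_i$. Its four quadrants have \emph{types} NE, NW, SW, SE in the coordinates of $R_i$. For each type $\sigma$, let $P_{i,\sigma}$ be the set of lifts $x\in R_i$ of $\gamma$ such that the $\sigma$-quadrant of $x$ contains an empty lozenge with corner $x$. By Lemma \ref{lem:linear}, $|P_{i,\sigma}|\leq n$, where $n=\lceil C'T\rceil$ and $C'$ is independent of $\gamma$.

\smallskip
\emph{Step 1: each $P_{i,\sigma}$ is a staircase.} Say $\sigma$ is NE. The empty lozenge at $x\in P_{i,\sigma}$ contains all interior points of $R_i$ strictly northeast of $x$, so no point of $P_{i,\sigma}$ lies there. Moreover, two periodic points never share a leaf. Hence, when we order $P_{i,\sigma}$ by the first coordinate, the second coordinate is strictly monotone. The same holds for the other types. Consequently, the interval of $P_{i,\sigma}$ between $x$ and $x'$ is the intersection of $P_{i,\sigma}$ with the rectangle that has opposite vertices $x$ and $x'$.

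\smallskip
\emph{Step 2: a labeled graph.} Take the disjoint union of the sets $P_{i,\sigma}$ as vertex set. For $s\in S$, draw an arrow labeled $s$ from $x\in P_{i,\sigma}$ to $y\in P_{j,\tau}$ if $x=sy$ and $s$ takes the $\tau$-quadrant of $y$ to the $\sigma$-quadrant of $x$. We claim that, for fixed $(i,\sigma,j,\tau,s)$, these arrows form a monotone bijection from an interval of $P_{i,\sigma}$ to an interval of $P_{j,\tau}$.

We may assume that there are at least two arrows. Let $x\to y$ and $x'\to y'$ be those with the first and the last starting point. Let $R\subset R_i$ be the rectangle spanned by $x,x'$, and let $R'\subset R_j$ be the one spanned by $y,y'$. A rectangle is determined by two opposite vertices, so $R=sR'$. On $R'$ the map $s$ is monotone in each coordinate. It therefore takes $\tau$-quadrants to $\sigma$-quadrants at every point of $R'$, as it does at $y$. Since $s$ preserves the lifts of $\gamma$ and the empty lozenges, it maps $P_{j,\tau}\cap R'$ monotonically onto $P_{i,\sigma}\cap R$, and all the resulting pairs are arrows. By Step 1 these two sets are intervals, and the claim follows.

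Now name each vertex by $(i,\sigma,r)$, where $r$ is its rank in $P_{i,\sigma}$. We obtain an abstract labeled graph $\mathcal G(\gamma)$. By the claim, it is determined by the cardinalities $|P_{i,\sigma}|$ and by the first and last arrow for each $(i,\sigma,j,\tau,s)$. So the number of possible graphs is at most
\[
(n+1)^{4m}\,(n^4+1)^{16m^2|S|},
\]
which is polynomial in $T$.

\smallskip
\emph{Step 3: the graph determines the orbit.} Choose $q\in K$ on a lift $x$ of $\gamma$, and an empty lozenge $L$ with corner $x$. Choose $g$ untwisted at $x$ with $gq=\phi^t(q)$ for some $t>0$. Subdivide $0=t_0<\dots<t_l=t$ into steps of length at most $1$. Choose elements $u_j$ with $\phi^{t_j}(q)\in u_jK$, taking $u_0=1$ and $u_l=g$. Then $s_j=u_{j-1}^{-1}u_j\in S$. Each point $u_j^{-1}x$ lies in $p(K)$, so together with the lozenge $u_j^{-1}L$ it gives a vertex of the graph. We can take the same vertex for $j=0$ and $j=l$. These vertices form a closed path whose labels have product $s_1\cdots s_l=g\neq1$.

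Suppose that $\mathcal G(\gamma')=\mathcal G(\gamma)$, and let $(i,\sigma,r)$ be the base vertex of this path. Reading the same path for $\gamma'$ shows that $g$ fixes the lift $x'\in R_i$ of $\gamma'$ named $(i,\sigma,r)$. The stable leaf of $x$ meets the unstable leaf of $x'$, in a point that is also fixed by $g$. A leaf contains at most one periodic point, so $x=x'$ and $\gamma=\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
A lozenge that is empty for $\Gamma$ is empty for each orbit of $\Gamma$. If no orbit of $\Gamma$ is in $\E$, then no point of $X$ is a corner of a lozenge that is empty for $\Gamma$. Now apply Theorem \ref{thm:main} and Propositions \ref{prop:pieces} and \ref{prop:poly}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
As there are no singular points, there are finitely many rectangles with coordinates $[-2,2]^2$ whose central squares $[-1,1]^2$ cover $p(K)$. A lozenge with a corner in a central square contains one of the four open squares $\{1<|u|,|v|<2\}$ of that rectangle. So every lozenge contains a translate of one of finitely many nonempty open sets. These correspond to nonempty open $\phi$-invariant sets $U_1,\dots,U_r\subset M$. A collection that meets every $U_j$ has no empty lozenges, and is hyperbolic by Theorem \ref{thm:main}. This proves the first assertion.

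It also shows that a non-hyperbolic orbit lies in one of the compact invariant sets $M\setminus U_j$. The flow on such a set is expansive. Hence it has a measure of maximal entropy, and the exponential growth rate of its periodic orbits is at most its entropy. The measure of maximal entropy of $\phi$ is unique and has full support (see \cite{FiH} for these facts). So the entropy on each $M\setminus U_j$ is strictly less than $h$.
\end{proof}

%-------------------------------------------------------
\section{Infinitely many orbits with non-hyperbolic complement}\label{sec:example}

Fix $d\geq1$. We will find, in a double cover of a geodesic flow, a $d$-parameter family of M\"obius bands bounded by periodic orbits, together with a hyperbolic collection that misses all of them.

Start with the rectangle $[0,d+1]\times[0,1]$. Attach a half-twisted band joining its left and right sides. For $1\leq i\leq d$, attach an untwisted band joining its bottom and top sides at abscissa $i$. Call the resulting surface $W$. Let $a_0,a_1,\dots,a_d$ be the co-cores of the bands, and let $x_0,\dots,x_d$ be the dual free basis of $\pi_1(W)$, where $x_0$ crosses the rectangle from left to right. Give $W$ a hyperbolic metric with geodesic boundary, and take the $a_i$ to be geodesic arcs orthogonal to $\partial W$. They cut $W$ into a convex right-angled polygon $P$. The closed geodesic representing a cyclically reduced word crosses the arcs $a_i$ in the order and directions spelled by the word.

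Let $\Sigma=W\cup W'$ be the double of $W$. The arcs $a_i$ double to disjoint two-sided simple closed geodesics $\alpha_0,\dots,\alpha_d$, which we orient. For $1\leq i\leq d$ let $c_i$ be the geodesic of $x_i$, and let $e$ be the geodesic of $x_0^2x_1$. These are primitive and two-sided. Let $c_i',e'$ be their mirror images in $W'$.

For $\n=(n_1,\dots,n_d)$ with all $n_i\geq1$, let $\delta_\n$ be the geodesic of
\[
x_0x_1^{n_1}\cdots x_d^{n_d}.
\]
It is obtained from the one-sided simple curve $x_0$ by Dehn twists along the disjoint curves $c_1,\dots,c_d$. So it is simple and one-sided, and lies in the interior of $W$. Its length is at most $\operatorname{diam}(P)(1+n_1+\dots+n_d)$. Distinct vectors $\n$ give distinct geodesics. Write $\mathbf 1=(1,\dots,1)$.

Since $\chi(\Sigma)=-2d$ is even, the Gysin sequence gives a class $\omega\in H^1(T^1\Sigma;\Z/2)$ that is nonzero on the fiber. The curves
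\begin{equation}\label{eq:curves}
\delta_{\mathbf 1},\ c_1,\dots,c_d,\ \alpha_0,\dots,\alpha_d
\end{equation}
are linearly independent in $H_1(\Sigma;\Z/2)$, because $\alpha_i\cdot\alpha_j=0$ and $\alpha_i\cdot x_j$ is $1$ for $i=j$ and $0$ otherwise. After adding a class pulled back from $\Sigma$, we may assume that $\omega$ vanishes on the orbits of the geodesic flow over the oriented curves \eqref{eq:curves}.

Let $N\to T^1\Sigma$ be the double cover defined by $\omega$, and let $\psi$ be the lift of the geodesic flow. Then $N$ is an orientable circle bundle over $\Sigma$ with fibers of length $4\pi$, and $\psi$ is a transitive Anosov flow. Over each oriented curve in \eqref{eq:curves} lie two periodic orbits of $\psi$, each of which covers it once.

\begin{lemma}\label{lem:bands}
There are periodic orbits $\hat\alpha_i$ of $\psi$ over $\alpha_i$ and, for every $\n$, an embedded M\"obius band $B_\n\subset N$ over $\delta_\n$, such that $B_\n$ is disjoint from all the $\hat\alpha_i$ and $\gamma_\n=\partial B_\n$ is a periodic orbit covering $\delta_\n$ twice.
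\end{lemma}

\begin{proof}
Let $H_i$ be the set of unit vectors based on $a_i$ that point across $a_i$ in the positive direction. It is contractible, so its preimage in $N$ consists of two sheets. For each pair $(i,j)$, consider the geodesic segments in $P$ that begin with a vector of $H_i$ and end with a vector of $H_j$. They are parametrized by their endpoints on two sides of a convex polygon, so they form a connected family. Hence they all induce the same bijection from the sheets over $H_i$ to the sheets over $H_j$.

Choose a periodic orbit of $\psi$ over $\delta_{\mathbf 1}$. It passes through one sheet $\hat H_i$ over each $H_i$, and these sheets are matched by the bijections for $(0,1),(1,2),\dots,(d,0)$. For $i\geq1$ the bijection for $(i,i)$ is the identity, because $c_i$ lifts to closed orbits. These are the only pairs that occur in $\delta_\n$. So $\delta_\n$ lifts to a periodic orbit $\hat\delta_\n$ that covers it once, and that lies in $\hat H_i$ at every crossing of $a_i$.

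Let $B_\n$ consist of the points in the fibers over $\delta_\n$ whose angular distance from $\hat\delta_\n$ is at most $\pi$. As $\delta_\n$ is simple and one-sided, $B_\n$ is an embedded M\"obius band. Its boundary consists of the lifts of the vectors tangent to $\delta_\n$ with reversed orientation. So it is a periodic orbit covering $\delta_\n$ twice.

Over $a_i$, use an angle coordinate $\theta\in\R/4\pi\Z$ in which $\hat H_i=\{0<\theta<\pi\}$. There every band $B_\n$ lies in $\{-\pi<\theta<2\pi\}$. The two orbits over $\alpha_i$ lie at $\theta=0,2\pi$ or at $\theta=\pi,3\pi$. Let $\hat\alpha_i$ be the one at $2\pi$ or $3\pi$. Since $\alpha_i\cap W=a_i$, this orbit misses every $B_\n$.
\end{proof}

Let $\Lambda$ consist of $\hat\alpha_0,\dots,\hat\alpha_d$ and of one periodic orbit of $\psi$ over each of $c_1',\dots,c_d',e'$. The latter orbits lie over $W'$, so $\Lambda$ is disjoint from all the bands $B_\n$. All orbits of $\Lambda$ have orientable leaves, since they lie over two-sided geodesics.

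\begin{lemma}\label{lem:Lambda}
The collection $\Lambda$ is hyperbolic.
\end{lemma}

\begin{proof}
We check the hypotheses of Corollary \ref{cor:links}. The orbits of $\Lambda$ lie over distinct unoriented geodesics, so no two are freely homotopic as unoriented curves.

An orbit of $\Lambda$ represents $u^r\in\pi_1(T^1\Sigma)$, where $u$ is the class of the orbit of the geodesic flow over a primitive two-sided geodesic. Here $r=1$ if $u\in\pi_1(N)$, and $r=2$ otherwise. Suppose that $u^r=y^k$ with $y\in\pi_1(N)$ and $k\geq2$. Projecting to $\pi_1(\Sigma)$ gives $k=r=2$ and $y=uf^j$, where $f$ is the fiber. As $f$ commutes with $u$, we get $f^{2j}=1$, so $j=0$ and $u\in\pi_1(N)$. This contradiction shows that the orbit is not divisible.

It remains to show that $\Lambda$ is filling. Cutting $\Sigma$ along the $\alpha_i$ gives a connected planar surface. In it, $c_i'$ is an arc joining the two copies of $\alpha_i$. The curve $e'$ contains an arc that joins the two copies of $\alpha_0$ and crosses every $c_i'$. So the boundary circles and the arcs of $c_1',\dots,c_d',e'$ form a connected graph, and its complementary regions are disks. Each of the geodesics $\alpha_i,c_i',e'$ is also crossed by another one. Therefore every closed geodesic of $\Sigma$ is crossed transversally by one of them.

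Now take a $\pi_1$-injective map of a torus into $N$. Its group $A\cong\Z^2$ has infinite cyclic image in $\pi_1(\Sigma)$. The preimage in $\tilde N$ of the axis of this cyclic group is a plane $\Pi$, on which $A$ acts cocompactly. The lifted torus is equivariantly homotopic to a homeomorphism onto $\Pi$, by a homotopy that stays a bounded distance from $\Pi$. By the previous paragraph, some lift of an orbit of $\Lambda$ crosses $\Pi$ exactly once, transversally, and moves infinitely far from $\Pi$ in both directions. By invariance of the mod $2$ intersection number, it meets the lifted torus. So $\Lambda$ meets every $\pi_1$-injective torus, and hence every $\pi_1$-injective Klein bottle as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We perform Fried surgery along $\Lambda$ \cite{Fr}. Blowing up these orbits gives a compact manifold $N^*$ with a nonsingular flow $\psi^*$, which equals $\psi$ on the interior $N\setminus\Lambda$. Choose an integer for each orbit of $\Lambda$. Blowing down the boundary tori along the corresponding slopes gives a Dehn filling $M$ of $N^*$ with a transitive topological Anosov flow. By Shannon \cite{Sh}, this flow is orbit equivalent to a smooth Anosov flow $\phi$. We thus have a continuous map $\rho\colon N^*\to M$, which embeds the interior and takes oriented orbits of $\psi^*$ to oriented orbits of $\phi$.

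Distinct integers give distinct slopes. By Lemma \ref{lem:Lambda} and Thurston's Dehn surgery theorem \cite{Th}, $M$ is hyperbolic when the integers are large enough. Then $\pi_1(M)$ contains no $\Z^2$, and every periodic orbit of $\phi$ is filling.

The curves $\rho(\gamma_\n)$ are distinct periodic orbits of $\phi$, and $\rho(\gamma_\n)$ bounds the embedded M\"obius band $\rho(B_\n)$. Thickening the band gives a solid torus, on whose boundary $\rho(\gamma_\n)$ winds twice. By Lemma \ref{lem:cable}, none of these orbits is hyperbolic.

By uniform continuity, there is $\eta>0$ such that $\rho$ takes orbit segments of duration $\eta$ to orbit segments of duration at most $1$. Hence the period of $\rho(\gamma_\n)$ is at most $C''(n_1+\dots+n_d)$, for a constant $C''$ independent of $\n$. The vectors $\n$ with $1\leq n_i\leq T/(dC'')$ give at least $cT^d$ non-hyperbolic orbits of period at most $T$, for all large $T$.
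\end{proof}

\end{document}
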